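\documentclass[12pt,a4paper]{article}

\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[sc]{mathpazo}
\usepackage{mathtools,amssymb,amsthm,dsfont}
\usepackage[indentafter]{titlesec}
\titleformat{name=\section}{}{\thetitle.}{0.8em}{\centering\scshape}
\titleformat{name=\subsection}[runin]{}{\thetitle.}{0.5em}{\bfseries}[.]
\usepackage[plain]{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathds{G}_\alpha}
\newcommand{\R}{\mathds{R}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\J}{\mathrm{J}}

\title{\textbf{\large A SHORT PROOF OF THE DISTORTION FORMULA\\ FOR THE $\alpha$-GRUSHIN PLANE}}
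\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Borza's formula for the distortion coefficients of the $\alpha$-Grushin plane, for every real $\alpha \geqslant 1$. The Jacobian of the exponential map is read off from Hamilton's equations without solving them. The proof needs neither special functions nor the determination of the cut locus.
\end{abstract}

\noindent\textbf{\textit{Keywords---}} Grushin plane, distortion coefficients, exponential map

\noindent\textbf{\textit{MSC (2020)---}} 53C17, 53C22, 28A75

\tableofcontents

\section{Introduction}

The $\alpha$-Grushin plane $\G$ is named after the degenerate elliptic operators studied in \cite{Gru70}. For a real number $\alpha \geqslant 1$, it is the plane $\R^2$ with the Lebesgue measure and the Carnot--Carath\'eodory distance of the vector fields $\partial_x$ and $|x|^\alpha \partial_y$. It is Riemannian except along the $y$-axis, whose points are called singular.

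The distortion coefficient $\beta_t(q_0,q)$ records how the measure of a small ball around $q$ changes when the ball is contracted towards $q_0$ along geodesics. These coefficients are the weights in the interpolation inequalities of Balogh, Krist\'aly and Sipos \cite{BKS18} and of Barilari and Rizzi \cite{BR19}. The latter computed them for $\alpha = 1$, and Borza \cite{Bor22} found the following formula for all $\alpha \geqslant 1$. Albert and Borza \cite{AB26} have since used it to establish the sharp measure contraction property of $\G$.

\begin{theorem}[Distortion formula, {\cite[Theorem 1]{Bor22}}]\label{thm:main}
Let $q_0 = (x_0,y_0) \in \G$ and $q \notin \Cut(q_0)$. There is a unique constant speed minimiser $(x,y) : [0,1] \to \G$ from $q_0$ to $q$. Write $u\,\dd x + v\,\dd y$ for its cotangent lift and $(u_0,v_0)$ for its initial covector. Then, for every $t \in [0,1]$,
\[
\beta_t(q_0,q) = \frac{\J(t)}{\J(1)}, \qquad \text{where } \J(t) := t\,\bigl[u_0 x(t) - (u_0 t + x_0) u(t)\bigr].
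\]
\end{theorem}

If $v_0 = 0$, then $\J$ vanishes identically and, as in \cite{Bor22}, the quotient stands for its limit as $v_0 \to 0$. We prove the theorem together with a form of it that requires no limit and contains \cite[Proposition 2]{Bor22}.

\begin{proposition}\label{prop:integral}
In the setting of Theorem \ref{thm:main}, whatever the value of $v_0$,
\[
\beta_t(q_0,q) = t\, \frac{\int_0^t (u_0 s + x_0)\, |x(s)|^{2\alpha-2} x(s) \,\dd s}{\int_0^1 (u_0 s + x_0)\, |x(s)|^{2\alpha-2} x(s) \,\dd s}.
\]
In particular, if $v_0 = 0$ and $q \neq q_0$, then
\[
\beta_t(q_0,q) = t\, \frac{|u_0 t + x_0|^{2\alpha}(u_0 t + x_0) - |x_0|^{2\alpha} x_0}{|u_0 + x_0|^{2\alpha}(u_0 + x_0) - |x_0|^{2\alpha} x_0}.
\]
\end{proposition}

The proof in \cite{Bor22} integrates the geodesic equations with generalised trigonometric functions. It then finds the cut locus, using results of Chang and Li \cite{CL12} and an extended Hadamard technique. Finally, it reduces $\beta_t$ to a quotient of Jacobians by \cite[Lemma 44]{BR19} and expands the determinant from its four entries. The closest work to ours is a second computation by Borza \cite[Section 3]{Bor23}. There the Jacobi equation is integrated with the ansatz $k_1 x + (k_2 + k_3 t) u$, and $\J(1) = 0$ reappears as the condition for a conjugate point.

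We solve neither the geodesic equation nor the Jacobi equation, and we compute no entry of the Jacobian matrix. The main observation is the identity
\[
x\, \partial_{u_0} u + \alpha v_0\, \partial_{u_0} y = u_0 t + x_0,
\]
which is checked by one differentiation and gives the determinant at once (Lemma \ref{lem:jacobian}). A reader who grants the reduction to Jacobians needs only that lemma. The rest of the paper proves the reduction from the definitions, including the fact that the denominator is not zero. Non-integer values of $\alpha$, which lie outside the smooth framework of \cite{BR19}, need no separate treatment.

The supporting arguments use known ideas. Section \ref{sec:distance} and Lemma \ref{lem:minimisers} are standard, and are proved essentially as Albert does for a related space in \cite[Section 2]{Alb26}. Bounding the cut time by two symmetric geodesics is classical; see \cite[Section 13.5]{ABB20} and \cite[Section 3.2]{Bor22}. The monotonicity of $x/u - t$ in Lemma \ref{lem:positive} appears, in terms of the generalised tangent, in \cite[Proposition 6.2]{ABG25}. The final change of variables is the usual way of relating distortion to Jacobians, as in \cite{BR19}. No result of these works is assumed below.

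\section{Preliminaries}

\subsection{The sub-Riemannian distance}\label{sec:distance}

An absolutely continuous curve $(x,y) : [a,b] \to \R^2$ is \emph{horizontal} if $\dot x \in L^2$ and $\dot y = w |x|^\alpha$ for some $w \in L^2$, which we take to be zero where $x = 0$. Its speed is $(\dot x^2 + w^2)^{1/2}$. Its length and its energy are the integrals of the speed and of the squared speed. The distance $\dd$ between two points is the infimum of the lengths of the horizontal curves joining them.

A \emph{minimiser} is a horizontal curve of constant speed whose length is the distance between its endpoints. By reparametrisation and the Cauchy--Schwarz inequality, the minimisers are exactly the curves of least energy for a given interval and given endpoints.

A curve of length $r$ starting at $(x,y)$ changes the first coordinate by at most $r$ and the second by at most $r(|x|+r)^\alpha$. Conversely, by stepping a distance $\varepsilon > 0$ away from the $y$-axis before moving vertically, we get
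\[
\dd\bigl((x,y),(\bar x,\bar y)\bigr) \leqslant |x - \bar x| + 2\varepsilon + \varepsilon^{-\alpha} |y - \bar y|.
\]
Hence $\dd$ induces the Euclidean topology, and its open balls $B_r(q)$ are bounded open subsets of $\R^2$.

\subsection{Distortion coefficients}

Let $\mathrm{Z}_t(q_0,B)$ be the set of points $\gamma(t)$, where $\gamma : [0,1] \to \G$ ranges over the minimisers with $\gamma(0) = q_0$ and $\gamma(1) \in B$. We write $\mathcal{L}^2$ for the Lebesgue outer measure.

\begin{definition}
For $q_0, q \in \G$ and $t \in [0,1]$, the \emph{distortion coefficient} is
\[
\beta_t(q_0,q) := \limsup_{r \to 0^+} \frac{\mathcal{L}^2\bigl(\mathrm{Z}_t(q_0,B_r(q))\bigr)}{\mathcal{L}^2\bigl(B_r(q)\bigr)}.
\]
\end{definition}

\section{Geometry of the \texorpdfstring{$\alpha$}{alpha}-Grushin plane}

\subsection{Geodesics}

Hamilton's equations for $H = \frac12 (u^2 + v^2 |x|^{2\alpha})$ are
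\begin{equation}\label{eq:hamilton}
\dot x = u, \qquad \dot y = v |x|^{2\alpha}, \qquad \dot u = -\alpha v^2 |x|^{2\alpha-2} x, \qquad \dot v = 0.
\end{equation}
A \emph{geodesic} is the projection $(x,y)$ of a solution, and that solution is its \emph{cotangent lift}. The function $H$ is conserved, so $u$ is bounded and solutions exist for all time. A geodesic has constant speed $\sqrt{2H}$.

Fix $q_0 = (x_0,y_0)$, and let $t \mapsto E_t(\lambda) = (x(t),y(t))$ be the geodesic from $q_0$ with initial covector $\lambda = (u_0,v_0)$. Since $\alpha \geqslant 1$, the right-hand side of \eqref{eq:hamilton} is of class $\mathcal{C}^1$. The solution is therefore $\mathcal{C}^1$ in $(t,\lambda)$, and differentiation in $\lambda$ commutes with differentiation in $t$. Rescaling time in \eqref{eq:hamilton} shows that
\begin{equation}\label{eq:scaling}
E_t(c\lambda) = E_{ct}(\lambda) \quad \text{for } c > 0.
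\end{equation}

\begin{lemma}\label{lem:minimisers}
Any two points of $\G$ are joined by a minimiser, and every minimiser is the restriction of a geodesic.
\end{lemma}

\begin{proof}
Fix the interval and the endpoints, and let $h$ be the prescribed increment of $y$. If $h = 0$, the energy is least exactly when $w = 0$ and $x$ is affine. This is a geodesic with $v = 0$.

Let $h \neq 0$ and set $I(x) := \int |x|^{2\alpha}$. For a given $x$, the constraint $\int w |x|^\alpha = h$ implies $I(x) > 0$ and $\int w^2 \geqslant h^2/I(x)$. Equality holds exactly for $w = v|x|^\alpha$ with $v := h/I(x)$, and then $\dot y = v|x|^{2\alpha}$. It remains to minimise $\int \dot x^2 + h^2/I(x)$ over $x \in W^{1,2}$ with given end values. The minimum is attained, because a minimising sequence has a subsequence converging both weakly in $W^{1,2}$ and uniformly. The Euler--Lagrange equation is $\ddot x = -\alpha v^2 |x|^{2\alpha-2} x$, which gives \eqref{eq:hamilton}.
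\end{proof}

Along a non-constant geodesic, $x$ cannot vanish on an interval, since $H > 0$. The formulas $u = \dot x$ and $v = \dot y/|x|^{2\alpha}$ then show that \emph{any arc of a non-constant geodesic determines its lift, and hence the whole geodesic.}

\begin{lemma}\label{lem:unique}
Let $\gamma$ be a non-constant geodesic that minimises on $[0,L]$, and let $0 \leqslant a < b < L$. Then $\gamma|_{[a,b]}$ is the only minimiser on $[a,b]$ from $\gamma(a)$ to $\gamma(b)$.
\end{lemma}

\begin{proof}
Any such minimiser, followed by $\gamma|_{[b,L]}$, is a minimiser on $[a,L]$ and so is part of a geodesic. That geodesic shares an arc with $\gamma$, so it is $\gamma$.
\end{proof}

\subsection{Geodesics before the cut locus}

The \emph{cut time} $t_{\mathrm{cut}}$ of a geodesic $\gamma$ is the supremum of the times $t$ for which $\gamma|_{[0,t]}$ is a minimiser. The \emph{cut locus} $\Cut(q_0)$ consists of the points $\gamma(t_{\mathrm{cut}})$, where $\gamma$ ranges over the geodesics from $q_0$ with finite cut time. As in the description of this set in \cite[Section 3.2]{Bor22}, a singular point is also counted in its own cut locus. (For $q = q_0$ singular, $\J$ vanishes for every lift, so there is no formula to prove.)

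Call a covector $\lambda$ \emph{minimising} if $t \mapsto E_t(\lambda)$ is a minimiser on $[0,1]$, that is, if $2H(\lambda) = \dd(q_0,E_1(\lambda))^2$. Given $q$, let $\Lambda_r$ be the set of minimising covectors with $E_1(\lambda) \in B_r(q)$. By Lemma \ref{lem:minimisers},
\begin{equation}\label{eq:images}
B_r(q) = E_1(\Lambda_r) \quad \text{and} \quad \mathrm{Z}_t(q_0,B_r(q)) = E_t(\Lambda_r).
\end{equation}

\begin{lemma}\label{lem:shrink}
Let $q \notin \Cut(q_0)$. There is exactly one minimising covector $\lambda_0 = (u_0,v_0)$ with $E_1(\lambda_0) = q$. It satisfies $(x_0,u_0) \neq (0,0)$, and its geodesic minimises on $[0,L]$ for some $L > 1$. Every neighbourhood of $\lambda_0$ contains $\Lambda_r$ for all small $r$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:minimisers} provides $\lambda_0$. Its cut time is at least $1$, and it is not $1$ because $q \notin \Cut(q_0)$. If $q \neq q_0$, then $H(\lambda_0) > 0$, so $(x_0,u_0) \neq (0,0)$, and uniqueness follows from Lemma \ref{lem:unique}. If $q = q_0$, then $x_0 \neq 0$, and $H(\lambda_0) = 0$ forces $\lambda_0 = 0$.

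Now let $r_n \to 0$ and $\lambda_n = (u_n,v_n) \in \Lambda_{r_n}$. Then $E_1(\lambda_n) \to q$, and $2H(\lambda_n)$ is bounded by some $C$. Thus $u_n^2 \leqslant C$, and along the $n$-th geodesic
\[
v_n \dot y = v_n^2 |x|^{2\alpha} \leqslant C.
\]
If $|v_n| \to \infty$ along a subsequence, then $x$ and $\dot y$ tend to $0$ uniformly. This makes $q = q_0$ a singular point, which is excluded. So $(\lambda_n)$ is bounded. By continuity, each of its limit points is a minimising covector with endpoint $q$. Hence $\lambda_n \to \lambda_0$.
\end{proof}

The next lemma takes the place of the computation of the cut locus.

\begin{lemma}\label{lem:halfturn}
In the setting of Lemma \ref{lem:shrink}, suppose that $v_0 \neq 0$. Then the point $P(t) := (x(t),u(t))$ turns strictly clockwise about the origin, through a total angle smaller than $\pi$ as $t$ runs over $[0,1]$.
\end{lemma}

\begin{proof}
Here $H > 0$. The point $P$ lies on the curve $u^2 + v_0^2 |x|^{2\alpha} = 2H$, which is symmetric about the origin and meets each ray from the origin once. It turns clockwise because $x \dot u - u \dot x = -(u^2 + \alpha v_0^2 |x|^{2\alpha}) < 0$.

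Suppose that the angle reaches $\pi$ at a time $T \leqslant 1$, so that $P(T) = -P(0)$. The equations for $P$ are odd, so $P(s+T) = -P(s)$ for all $s$. Since $P$ turns strictly, we can choose $a \in (0,L-1)$ with $u(a) \neq 0$. Put $b := a + T < L$ and $\gamma := (x,y)$. As $x(a) + x(b) = 0$, the curve
\[
\tilde\gamma(s) := \gamma(a) + \gamma(b) - \gamma(a+b-s), \qquad s \in [a,b],
\]
is horizontal, with the same speed and endpoints as $\gamma|_{[a,b]}$. The first component of its initial velocity is $u(b) = -u(a) \neq u(a)$. This contradicts Lemma \ref{lem:unique}.
\end{proof}

\section{Distortion coefficients of the \texorpdfstring{$\alpha$}{alpha}-Grushin plane}

\subsection{The Jacobian of the exponential map}

Let $D(t,\lambda) := \det(\partial_{u_0} E_t, \partial_{v_0} E_t)$ be the Jacobian of $E_t$ at $\lambda$. It is a continuous function of $(t,\lambda)$.

\begin{lemma}\label{lem:jacobian}
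For every $t$ and every $\lambda = (u_0,v_0)$, we have $\alpha v_0^2\, D(t,\lambda) = \J(t)$ and
\begin{equation}\label{eq:integral}
D(t,\lambda) = t \int_0^t (u_0 s + x_0)\, |x(s)|^{2\alpha-2} x(s) \,\dd s.
\end{equation}
\end{lemma}

\begin{proof}
Let a prime denote $\partial_{u_0}$. Differentiating $u^2 + v_0^2 |x|^{2\alpha} = u_0^2 + v_0^2 |x_0|^{2\alpha}$ gives
\begin{equation}\label{eq:energy}
u u' - \dot u x' = u_0.
\end{equation}
Directly from \eqref{eq:hamilton}, we also have
\begin{equation}\label{eq:virial}
x \dot u + \alpha v_0 \dot y = 0,
\end{equation}
and hence $x \dot u' + \alpha v_0 \dot y' = -\dot u x'$. The time derivative of $x u' + \alpha v_0 y'$ is therefore $u u' - \dot u x' = u_0$. Since $u'(0) = 1$ and $y'(0) = 0$, it follows that
\begin{equation}\label{eq:key}
x u' + \alpha v_0 y' = u_0 t + x_0.
\end{equation}
Differentiating \eqref{eq:scaling} at $c = 1$ gives $u_0 \partial_{u_0} E_t + v_0 \partial_{v_0} E_t = t\,(u,\dot y)$, so that $v_0 D = t\,(x' \dot y - u y')$. We multiply by $\alpha v_0$ and use \eqref{eq:virial} and \eqref{eq:key}, and then \eqref{eq:energy}:
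\[
\alpha v_0^2 D = t\,\bigl[-x \dot u x' - u\,(u_0 t + x_0 - x u')\bigr] = t\,\bigl[u_0 x - (u_0 t + x_0) u\bigr] = \J(t).
\]

The last bracket vanishes at $t = 0$ and has time derivative $-(u_0 t + x_0) \dot u$. By \eqref{eq:hamilton}, this proves \eqref{eq:integral} for $v_0 \neq 0$. The case $v_0 = 0$ follows by continuity.
\end{proof}

\begin{remark}
Relation \eqref{eq:virial} expresses the homogeneity of $|x|^{2\alpha}$. It is used in \cite[Section 3.1]{Bor22} to integrate the equation for $y$. Here we differentiate it with respect to the initial covector instead.
\end{remark}

\begin{lemma}\label{lem:positive}
In the setting of Lemma \ref{lem:shrink}, $D(t,\lambda_0) > 0$ for all $t \in (0,1]$.
\end{lemma}

\begin{proof}
If $v_0 = 0$, the integrand in \eqref{eq:integral} is $|u_0 s + x_0|^{2\alpha}$, which vanishes at most once. Let $v_0 \neq 0$. We must show that
\[
\J(t)/t = \bigl(u_0 x(t) - x_0 u(t)\bigr) - t\, u_0 u(t)
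\]
is positive. By Lemma \ref{lem:halfturn}, the clockwise angle from $P(0)$ to $P(t)$ lies in $(0,\pi)$, so the first term is positive. This settles the case $u_0 u(t) \leqslant 0$.

If $u_0 u(t) > 0$, then $u$ has no zero on $[0,t]$, because $P$ stays in the convex sector between $P(0)$ and $P(t)$. The derivative of $x(s)/u(s) - s$ is $-x \dot u/u^2$, and therefore
\[
\J(t)/t = u_0 u(t) \left[\frac{x(s)}{u(s)} - s\right]_{s=0}^{s=t} = u_0 u(t) \int_0^t \frac{\alpha v_0^2 |x(s)|^{2\alpha}}{u(s)^2} \,\dd s > 0. \qedhere
\]
\end{proof}

\subsection{Computation of the distortion coefficients}

It remains to change variables.

\begin{proof}[Proof of Theorem \ref{thm:main} and Proposition \ref{prop:integral}]
The minimiser and its initial covector $\lambda_0$ are unique by Lemmas \ref{lem:minimisers} and \ref{lem:shrink}. Fix $t \in (0,1]$. By Lemma \ref{lem:positive} and the inverse function theorem, $\lambda_0$ has an open neighbourhood $U$ on which $E_t$ and $E_1$ are $\mathcal{C}^1$-diffeomorphisms onto their images, with positive Jacobians. For small $r$, Lemma \ref{lem:shrink} gives $\Lambda_r \subseteq U$. By \eqref{eq:images}, $\Lambda_r = (E_1|_U)^{-1}(B_r(q))$ is then an open neighbourhood of $\lambda_0$, and
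\[
\frac{\mathcal{L}^2\bigl(\mathrm{Z}_t(q_0,B_r(q))\bigr)}{\mathcal{L}^2\bigl(B_r(q)\bigr)} = \frac{\int_{\Lambda_r} D(t,\lambda) \,\dd\lambda}{\int_{\Lambda_r} D(1,\lambda) \,\dd\lambda}.
\]
Since $\Lambda_r$ shrinks to $\lambda_0$ and $D$ is continuous, we obtain
\begin{equation}\label{eq:ratio}
\beta_t(q_0,q) = \frac{D(t,\lambda_0)}{D(1,\lambda_0)}.
\end{equation}
This also holds for $t = 0$, where both sides vanish.

By Lemma \ref{lem:jacobian}, the quotient \eqref{eq:ratio} equals $\J(t)/\J(1)$ if $v_0 \neq 0$. If $v_0 = 0$, it equals the limit of $\J(t)/\J(1)$, because $D$ is continuous and $D(1,\lambda_0) > 0$. This proves Theorem \ref{thm:main}.

Substituting \eqref{eq:integral} into \eqref{eq:ratio} gives the first formula of Proposition \ref{prop:integral}. If $v_0 = 0$ and $q \neq q_0$, then $x(s) = u_0 s + x_0$ with $u_0 \neq 0$, and integrating $|u_0 s + x_0|^{2\alpha}$ gives the second.
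\end{proof}

\end{document}
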